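\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{intheo}{Theorem}
\renewcommand{\theintheo}{\Alph{intheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
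\newcommand{\co}{\mathrm{co}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\lan}{\mathrm{lan}}
\newcommand{\mt}{\mathtt{t}}
\newcommand{\bd}{\bar{\delta}}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\ba}{\bar{\alpha}}

\title{Absolute Codensity Monads and Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucatelli Nunes proved that the semantic factorization of a morphism $p$ of a $2$-category agrees with the lax descent factorization of its two-dimensional cokernel diagram whenever a certain coprojection preserves $\ran_p p$. We show that this hypothesis is also necessary, and that it is equivalent to the absoluteness of $\ran_p p$. We then remove it: once the cokernel diagram is replaced by a variant with a similar universal property, every semantic factorization is a lax descent factorization. Finally, we study effective faithful functors that have no adjoints. We characterize them by a Beck-type theorem over vector spaces and over nonempty finite sets. Over sets, we show that the lax descent factorization need not end in an effective faithful functor, and deduce that no lifting property characterizes these functors in general.
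\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\textit{Descent theory} and \textit{monad theory} give two ways of reconstructing the domain of a functor from structure carried by the objects of its codomain. The B\'enabou--Roubaud theorem~\cite{BR} shows that they agree for bifibrations satisfying the Beck--Chevalley condition. Since Eilenberg--Moore objects and lax descent objects are weighted limits~\cite{St1,St2}, the two constructions can be compared in any $2$-category $\AAA$.

Let $p:e\to b$ be a morphism of $\AAA$. The opcomma object $b\uparrow_p b$, with its coprojections $\delta^1,\delta^0$, is part of a truncated cosimplicial object $\HH_p$, the \textit{two-dimensional cokernel diagram} of $p$. We write $\Des(p)$ for its lax descent object. The right Kan extension $\ran_p p$ underlies the \textit{codensity monad} $\mt$ of $p$, whose Eilenberg--Moore object is $b^\mt$. When these objects exist, we have the \textit{semantic lax descent factorization} and the \textit{semantic factorization}:
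\[
\xymatrix@R=1.4em{e\ar[rr]^p\ar[dr]_{p^\HH}&&b\\&\Des(p)\ar[ur]_{d^p}&}
\qquad\qquad
\xymatrix@R=1.4em{e\ar[rr]^p\ar[dr]_{p^\mt}&&b\\&b^\mt\ar[ur]_{u^\mt}&}
\]
The main theorem of Lucatelli Nunes~\cite[Theorem~4.8]{LN1} says that they are isomorphic if $\HH_p$ exists and $\ran_p p$ exists and is preserved by $\delta^0$.

Two later papers come close to this result. By~\cite{LN2}, morphisms that forget descent data create absolute Kan extensions, so that a functor of this kind is monadic as soon as it has a left adjoint. This does not identify the monad. The formal B\'enabou--Roubaud theorem of~\cite{LN3} compares descent and Eilenberg--Moore factorizations for general augmented pseudocosimplicial objects, but it assumes that the augmentation has a left adjoint. Our first result determines exactly when the two factorizations above agree.

\begin{intheo}\label{A}
Assume that $\HH_p$ and $\Des(p)$ exist. The following are equivalent: the semantic factorization exists and is isomorphic to the semantic lax descent factorization; $d^p$ has a left adjoint; $\delta^0$ has a left adjoint; $\ran_p p$ exists and is preserved by $\delta^0$; $\ran_p p$ exists and is absolute.
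\end{intheo}

The full statement, Theorem~\ref{main1}, requires no limits or colimits in $\AAA$.

Absoluteness is a severe restriction. For example, it fails for every $\Set$-valued functor on a small category that takes a value with two or more elements. One would like a theorem with no hypothesis on $p$, and by Theorem~\ref{A} this requires changing the diagram. The opcomma object is initial among the $2$-cells $gp\Rightarrow fp$. Taking instead the initial one among those in which $f$ \textit{is a right adjoint}, and leaving the rest of the construction as it is, we obtain the \textit{adjoint cokernel diagram} $\KK_p$.

\begin{intheo}\label{B}
Let $p$ be any morphism of a $2$-category with opcomma objects and pushouts. Then $\KK_p$ exists if and only if $p$ has a codensity monad. The semantic factorization of $p$ exists if and only if the lax descent factorization given by $\KK_p$ exists, and the two are isomorphic. Moreover, $\KK_p$ agrees with $\HH_p$ exactly when the hypothesis of~\cite[Theorem~4.8]{LN1} holds.
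\end{intheo}

It remains to understand $\HH_p$ outside the range of Theorem~\ref{A}. A morphism $p$ is \textit{effective faithful} if $p^\HH$ is an equivalence. For right adjoint functors this amounts to Beck's condition on absolute coequalizers, but it is shown in~\cite[Section~5]{LN1} that this condition does not characterize effective faithful functors in general. Two questions arise. Is there a Beck-type theorem that needs no adjoints? Is $d^p$ always effective faithful, as the analogy with the equalizer of a cokernel pair suggests? Both answers depend on the base category.

\begin{intheo}\label{C}
Let $B$ be a category with a proper factorization system. A faithful and conservative functor $p:E\to B$ that lifts images, binary intersections and binary cointersections is effective faithful. If $B$ is the category of vector spaces over a field, or of nonempty finite sets, then the converse holds, and $d^p$ is effective faithful for every $p$.
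\end{intheo}

\begin{intheo}\label{D}
There is a functor $p$ from a poset with six elements to $\Set$ such that $d^p$ is not effective faithful. Effective faithful functors are not stable under pullback, and so they are not characterized by any right lifting property.
\end{intheo}

In Section~\ref{sec1} we recall the cokernel diagram and describe its descent data without using colimits. Section~\ref{sec2} fixes the notation for codensity monads and constructs the comparison between the two factorizations. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec3}, which ends with the case of $\Cat$. Section~\ref{sec4} contains the consequences for monadicity and the proofs of Theorems~\ref{C} and~\ref{D}.

\section{The two-dimensional cokernel diagram and its descent data}\label{sec1}

Our $2$-categories are strict, their limits and colimits are $\Cat$-enriched, and we enlarge the universe when necessary. Juxtaposition denotes composition of morphisms and whiskering. A dot denotes vertical composition, and binds less tightly. We fix a morphism $p:e\to b$ of $\AAA$.

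\subsection{Opcomma objects}

The opcomma object $p_0\uparrow p_1$ of two morphisms with a common domain comes with morphisms $\delta^1,\delta^0$ and a $2$-cell $\alpha:\delta^1p_0\Rightarrow\delta^0p_1$, subject to two conditions.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} For all $g$, $f$ and $\phi:gp_0\Rightarrow fp_1$ there is a unique $k$ with $k\delta^1=g$, $k\delta^0=f$ and $k\alpha=\phi$.
\item\label{O2} For all $\xi_i:k\delta^i\Rightarrow k'\delta^i$ ($i=0,1$) with $k'\alpha\cdot\xi_1p_0=\xi_0p_1\cdot k\alpha$ there is a unique $\xi:k\Rightarrow k'$ with $\xi\delta^i=\xi_i$.
\end{enumerate}
A \textit{$p$-square} is a triple $(g,f,\phi)$ with $g,f:b\to y$ and $\phi:gp\Rightarrow fp$. We usually call it $\phi$, with $g$ and $f$ understood. If $b\uparrow_pb:=p\uparrow p$ exists, we write $[\phi]:b\uparrow_pb\to y$ for the morphism given by~\ref{O1}.

\subsection{Lax descent objects}

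Suppose that $b\uparrow_pb$ exists, together with the pushout $\partial^2\delta^0=\partial^0\delta^1$ of $\delta^0$ and $\delta^1$. By~\ref{O1}, there are unique morphisms $\partial^1$ and $s$ such that
\begin{equation}\label{cok}
\begin{gathered}
\partial^1\delta^1=\partial^2\delta^1,\qquad\partial^1\delta^0=\partial^0\delta^0,\qquad\partial^1\alpha=\partial^0\alpha\cdot\partial^2\alpha,\\
s\delta^1=s\delta^0=\id_b,\qquad s\alpha=\id_p.
\end{gathered}
\end{equation}
These morphisms form the \textit{two-dimensional cokernel diagram} of~\cite{LN1}:
\begin{equation}\tag{$\HH_p$}
\xymatrix@C=5em{b\ar@<2ex>[r]|-{\delta^0}\ar@<-2ex>[r]|-{\delta^1}&b\uparrow_pb\ar[l]|-{s}\ar@<2ex>[r]|-{\partial^0}\ar[r]|-{\partial^1}\ar@<-2ex>[r]|-{\partial^2}&b\uparrow_pb\uparrow_pb}
\end{equation}
For any truncated cosimplicial object of this shape, a \textit{descent datum} with domain $x$ is a pair $(h:x\to b,\ \beta:\delta^1h\Rightarrow\delta^0h)$ such that
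\begin{equation}\label{desc}
s\beta=\id_h,\qquad\partial^1\beta=\partial^0\beta\cdot\partial^2\beta.
\end{equation}
A morphism $(h,\beta)\to(h',\beta')$ is a $2$-cell $\zeta:h\Rightarrow h'$ with $\delta^0\zeta\cdot\beta=\beta'\cdot\delta^1\zeta$. The \textit{lax descent object} is an object representing the resulting $2$-functor $\AAA^\op\to\Cat$. By~\eqref{cok}, $(p,\alpha)$ is a descent datum, so it gives a factorization of $p$ through the lax descent object.

\subsection{Descent data without colimits}

The next definition follows the idea, familiar from functorial semantics~\cite{Lin}, of describing an algebra by the way it interprets all natural operations.

\begin{defi}[$p$-structure]
A \textit{$p$-structure} $\beta$ on $h:x\to b$ assigns to each $p$-square $(g,f,\phi)$ a $2$-cell $\phi^\beta:gh\Rightarrow fh$, in such a way that
\begin{equation}\label{rules}
(k\phi)^\beta=k\phi^\beta,\qquad(\phi'\cdot\phi)^\beta=(\phi')^\beta\cdot\phi^\beta,\qquad(\xi p)^\beta=\xi h
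\end{equation}
for all morphisms $k:y\to y'$, all $p$-squares $(f,f',\phi')$ and all $2$-cells $\xi:g\Rightarrow f$. A morphism $(h,\beta)\to(h',\beta')$ is a $2$-cell $\zeta:h\Rightarrow h'$ with $f\zeta\cdot\phi^\beta=\phi^{\beta'}\cdot g\zeta$ for every $\phi$.
\end{defi}

We obtain a category $\DD_p(x)$. Precomposition, given by $\phi^{\beta k}=\phi^\beta k$, makes $\DD_p$ a $2$-functor $\AAA^\op\to\Cat$ with a forgetful transformation to $\AAA(-,b)$. The morphism $p$ carries the tautological structure $\iota$, with $\phi^\iota=\phi$.

\begin{lem}\label{structures}
If $\HH_p$ exists, then $\DD_p$ is isomorphic, over $\AAA(-,b)$, to the $2$-functor of descent data for $\HH_p$. The isomorphism takes $(p,\iota)$ to $(p,\alpha)$.
\end{lem}

\begin{proof}
If $\beta$ is a $p$-structure, applying $(-)^\beta$ to~\eqref{cok} shows that $\alpha^\beta$ satisfies~\eqref{desc}. This descent datum determines $\beta$, because $\phi^\beta=([\phi]\alpha)^\beta=[\phi]\alpha^\beta$.

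Conversely, let $(h,\beta)$ be a descent datum and put $\phi^\beta=[\phi]\beta$, so that $\alpha^\beta=\beta$. The first rule in~\eqref{rules} holds since $[k\phi]=k[\phi]$. For the second, let $k$ be the morphism out of the pushout with $k\partial^2=[\phi]$ and $k\partial^0=[\phi']$. Then $k\partial^1=[\phi'\cdot\phi]$, and it suffices to whisker the second equation of~\eqref{desc} with $k$. For the third, \ref{O2} gives $\Xi:gs\Rightarrow[\xi p]$ with $\Xi\delta^1=\id_g$ and $\Xi\delta^0=\xi$. By interchange, $[\xi p]\beta=\xi h\cdot gs\beta=\xi h$.

The two notions of morphism agree, since the condition at $\phi$ is the condition at $\alpha$ whiskered with $[\phi]$. All these constructions commute with precomposition.
\end{proof}

Whether or not $\HH_p$ exists, we may therefore write $\Des(p)$ for an object representing $\DD_p$. The factorization $p=d^pp^\HH$ determined by $(p,\iota)$ is the \textit{semantic lax descent factorization} of $p$.

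\section{Semantic factorization}\label{sec2}

\subsection{Codensity monads}

Consider $t:b\to b$ and $\gamma:tp\Rightarrow p$. For $g,f:b\to y$ we have the function
\begin{equation}\label{kan}
\{\xi:g\Rightarrow ft\}\longrightarrow\{\phi:gp\Rightarrow fp\},\qquad\xi\longmapsto f\gamma\cdot\xi p.
\end{equation}
The pair $(t,\gamma)$ is $\ran_pp$ if~\eqref{kan} is bijective for $f=\id_b$ and all $g$. This extension is \textit{preserved by $f$} if~\eqref{kan} is bijective for that $f$ and all $g$, and it is \textit{absolute} if it is preserved by every $f$. Right adjoints preserve right Kan extensions. If $l\dashv p$, then $\ran_pp=pl$ is absolute (see~\cite{Dub} and~\cite[Section~3]{LN1}).

If $(t,\gamma)=\ran_pp$, the \textit{codensity monad} $\mt=(t,m,\eta)$ is determined by
\begin{equation}\label{monad}
\gamma\cdot\eta p=\id_p,\qquad\gamma\cdot mp=\gamma\cdot t\gamma.
\end{equation}

\subsection{Eilenberg--Moore objects and the comparison}

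For a monad $\mt$ on $b$, let $\Alg_\mt(x)$ be the category of algebras of $\AAA(x,\mt)$. Its objects are the pairs $(h:x\to b,\ a:th\Rightarrow h)$ with $a\cdot\eta h=\id_h$ and $a\cdot mh=a\cdot ta$. The Eilenberg--Moore object $b^\mt$ represents $\Alg_\mt$, and the forgetful morphism $u^\mt$ has a left adjoint inducing $\mt$~\cite{St1}. When $\mt$ is the codensity monad, the algebra $(p,\gamma)$ gives the \textit{semantic factorization} $p=u^\mt p^\mt$.

In that case $(t,\id_b,\gamma)$ is a $p$-square. Applying a $p$-structure $\beta$ to~\eqref{monad} shows that $\gamma^\beta$ is an algebra structure. Hence there is a $2$-natural transformation over $\AAA(-,b)$,
\[
\Phi:\DD_p\longrightarrow\Alg_\mt,\qquad(h,\beta)\longmapsto(h,\gamma^\beta),
\]
which takes $(p,\iota)$ to $(p,\gamma)$. If $\Phi$ is invertible, then the existence of one of the two factorizations implies that of the other, and they are isomorphic.

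\subsection{Adjoint squares}\label{adjsq}

A $p$-square $(g,f,\phi)$ is called \textit{adjoint} if $f$ has a left adjoint $l$. In this case put $t=lg$, and let $\rho:g\Rightarrow ft$ be the unit whiskered with $g$. For all $h,h':x\to b$, the adjunction gives a bijection
\begin{equation}\label{mate}
\{a:th\Rightarrow h'\}\cong\{\beta:gh\Rightarrow fh'\},\qquad a\longmapsto fa\cdot\rho h.
\end{equation}
In particular there is a unique $\gamma:tp\Rightarrow p$ with $\phi=f\gamma\cdot\rho p$. We call $(t,\rho,\gamma)$ the \textit{transpose} of the square.

\section{Main theorems}\label{sec3}

\subsection{When the two factorizations agree}

We begin by showing that the hypothesis of~\cite{LN1} is absoluteness in disguise.

\begin{prop}[Absoluteness]\label{absolute}
Assume that $b\uparrow_pb$ exists. The following are equivalent:
\begin{enumerate}[(a)]
\item $\ran_pp$ exists and is absolute;
\item $\ran_pp$ exists and is preserved by $\delta^0$;
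\item $\delta^0$ has a left adjoint.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (a) implies (b). That (b) implies (c) is part of~\cite[Proposition~4.2]{LN1}, and we recall the reason. Put $\ell=[\gamma]$ and write $\alpha=\delta^0\gamma\cdot\rho p$. Then $\gamma\cdot\ell\rho p=\gamma$, so $\ell\rho=\id_t$. By~\ref{O2}, the pair $(\rho,\id_{\delta^0})$ defines a $2$-cell $\id\Rightarrow\delta^0\ell$, which is the unit of an adjunction with identity counit.

Assume (c). Let $(t,\rho,\gamma)$ be the transpose of $\alpha$, and put $\ell=[\gamma]$. Every $p$-square satisfies $\phi=[\phi]\alpha=f\gamma\cdot[\phi]\rho p$, so~\eqref{kan} is surjective. Now let $\xi:g\Rightarrow ft$ and $\phi=f\gamma\cdot\xi p$. By~\ref{O2} there is $\Xi:[\phi]\Rightarrow f\ell$ with $\Xi\delta^1=\xi$ and $\Xi\delta^0=\id_f$. Interchanging $\Xi$ with $\rho$ gives
\[
f\ell\rho\cdot\xi=[\phi]\rho.
\]
For $(g,f,\xi)=(\delta^1,\delta^0,\rho)$ this reads $\delta^0\ell\rho\cdot\rho=\rho$, so $\ell\rho=\id_t$ by~\eqref{mate}. In general, then, $\xi=[\phi]\rho$, and~\eqref{kan} is injective.
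\end{proof}

The main step towards the converse of~\cite[Theorem~4.8]{LN1} is that free $p$-structures produce an absolute Kan extension. The existence of a codensity monad is not assumed here.

\begin{lem}[Free structures]\label{free}
Let $(t,\tau)\in\DD_p(b)$ and $\eta:\id_b\Rightarrow t$. Suppose that, for every $k:x\to b$ and every $(h,\beta)\in\DD_p(x)$, the function $\zeta\mapsto\zeta\cdot\eta k$ is a bijection from the morphisms $(tk,\tau k)\to(h,\beta)$ to the $2$-cells $k\Rightarrow h$. Then $t$ underlies an absolute right Kan extension of $p$ along itself.
\end{lem}

\begin{proof}
For each $(h,\beta)$, let $a_\beta:(th,\tau h)\to(h,\beta)$ be the morphism with $a_\beta\cdot\eta h=\id_h$. Put $m=a_\tau$ and $\gamma=a_\iota$. We have
\begin{equation}\label{f1}
\gamma\cdot\eta p=\id_p,\qquad\gamma\cdot t\gamma=\gamma\cdot mp,\qquad m\cdot t\eta=\id_t.
\end{equation}
Indeed, the last two equations compare morphisms of $p$-structures which agree after composition with $\eta tp$ and with $\eta$, respectively.

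For a $p$-square $\phi$, put $\hat\phi=\phi^\tau\cdot g\eta:g\Rightarrow ft$. Since $a_\beta$ is a morphism,
\[
\phi^\beta=\phi^\beta\cdot ga_\beta\cdot g\eta h=fa_\beta\cdot\hat\phi h.
\]
The cases $\beta=\iota$ and $\beta=\tau$ are
\begin{equation}\label{f2}
\phi=f\gamma\cdot\hat\phi p,\qquad\phi^\tau=fm\cdot\hat\phi t.
\end{equation}
In particular, \eqref{kan} is surjective.

We claim that $m':=\gamma^\tau$ equals $m$. Applying $(-)^\tau$ to the first two equations of~\eqref{f1} and to the first equation of~\eqref{f2}, we get
\[
m'\cdot\eta t=\id_t,\qquad m'\cdot tm'=m'\cdot mt,\qquad\phi^\tau=fm'\cdot\hat\phi t.
\]
Therefore, using the second equation of~\eqref{f2} in the last step,
\[
\phi^\tau\cdot gm'=fm'\cdot\hat\phi t\cdot gm'=fm'\cdot ftm'\cdot\hat\phi tt=fm'\cdot fmt\cdot\hat\phi tt=fm'\cdot\phi^\tau t.
\]
So $m'$ is a morphism $(tt,\tau t)\to(t,\tau)$ with $m'\cdot\eta t=\id_t$, which proves the claim.

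Finally, if $\phi=f\gamma\cdot\xi p$, then
\[
\hat\phi=f\gamma^\tau\cdot\xi t\cdot g\eta=fm\cdot ft\eta\cdot\xi=\xi.
\]
Hence~\eqref{kan} is injective.
\end{proof}

\begin{theo}[First Main Theorem]\label{main1}
For any morphism $p:e\to b$ of any $2$-category, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\ran_pp$ exists and is absolute;
\item $p$ has a codensity monad and $\Phi$ is invertible;
\item $\DD_p$ is isomorphic over $\AAA(-,b)$ to $\Alg_{\mt'}$, for some monad $\mt'$ on $b$.
\end{enumerate}
If $b\uparrow_pb$ exists, they are also equivalent to each of:
\begin{enumerate}[label=(\roman*),start=4]
\item $\ran_pp$ exists and is preserved by $\delta^0$;
\item $\delta^0$ has a left adjoint.
\end{enumerate}
If $\Des(p)$ exists, they are also equivalent to each of:
\begin{enumerate}[label=(\roman*),start=6]
\item the semantic factorization exists and is isomorphic to the semantic lax descent factorization;
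\item $d^p$ has a left adjoint.
\end{enumerate}
\end{theo}

\begin{proof}
Assume (i), and let $\phi\mapsto\hat\phi$ be the inverse of~\eqref{kan}. By uniqueness and~\eqref{monad},
\[
\widehat{k\phi}=k\hat\phi,\qquad\widehat{\phi'\cdot\phi}=f'm\cdot\widehat{\phi'}t\cdot\hat\phi,\qquad\widehat{\xi p}=f\eta\cdot\xi,\qquad\hat\gamma=\id_t.
\]
For an algebra $(h,a)$, put $\phi^a=fa\cdot\hat\phi h$. The first and third rules in~\eqref{rules} are immediate, and
\[
(\phi'\cdot\phi)^a=f'(a\cdot mh)\cdot\widehat{\phi'}th\cdot\hat\phi h=f'a\cdot f'ta\cdot\widehat{\phi'}th\cdot\hat\phi h=(\phi')^a\cdot\phi^a.
\]
So this is a $p$-structure, and by interchange algebra morphisms are morphisms of the associated structures. We have $\gamma^a=a$. For any $p$-structure $\beta$ we have $\phi^\beta=(f\gamma\cdot\hat\phi p)^\beta=f\gamma^\beta\cdot\hat\phi h$. Thus we have constructed an inverse of $\Phi$, and (ii) holds.

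Clearly (ii) implies (iii). Under (iii), the free algebra on $\id_b$ satisfies the hypothesis of Lemma~\ref{free}, which gives (i). Proposition~\ref{absolute} deals with (iv) and (v).

Suppose that $\Des(p)$ exists. Then (ii) implies (vi), and (vi) implies (vii) because $u^\mt$ has a left adjoint. If $l\dashv d^p$ with unit $\eta$, then $l$ corresponds to an object $(t,\tau)$ of $\DD_p(b)$. The adjunctions $\AAA(x,l)\dashv\AAA(x,d^p)$ are exactly the hypothesis of Lemma~\ref{free}, so (vii) implies (i).
\end{proof}

\subsection{The adjoint cokernel diagram}

\textit{In this subsection, $\AAA$ has opcomma objects and pushouts.}

\begin{defi}[Adjoint opcomma object]
An \textit{adjoint opcomma object} of $p$ is an adjoint $p$-square $(\bd^1,\bd^0,\ba)$ such that, for every adjoint $p$-square $(g,f,\phi)$, there is a unique morphism $k$ with $k\bd^1=g$, $k\bd^0=f$ and $k\ba=\phi$.
\end{defi}

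It is unique up to a unique isomorphism. To construct it we use the following lemma, whose second part adapts~\cite[Proposition~4.4]{LN1}.

\begin{lem}\label{cylinder}
Let $t:b\to b$ be any morphism. Let $c=\id_b\uparrow t$, with universal $2$-cell $\rho:\bd^1\Rightarrow\bd^0t$, and form the pushout $\bp^2\bd^0=\bp^0\bd^1$.
\begin{enumerate}
\item There is an adjunction $\ell\dashv\bd^0$ with identity counit and unit $\nu$, such that $\ell\bd^1=t$, $\ell\rho=\id_t$ and $\nu\bd^1=\rho$.
\item There is an adjunction $\ell_*\dashv\bp^0\bd^0$ with identity counit, such that $\ell_*\bp^0=\ell$ and $\ell_*\bp^2=t\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\ell$ by $\ell\bd^1=t$, $\ell\bd^0=\id_b$ and $\ell\rho=\id_t$. By~\ref{O2} there is $\nu:\id_c\Rightarrow\bd^0\ell$ with $\nu\bd^1=\rho$ and $\nu\bd^0=\id$. Both $\ell\nu\bd^1$ and $\ell\nu\bd^0$ are identities, hence so is $\ell\nu$. This proves the first part.

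By the universal property of the pushout, there is $\ell'$ with $\ell'\bp^0=\id_c$ and $\ell'\bp^2=\bd^1\ell$. Since $\nu\bd^0$ is an identity, there is also $\nu':\id\Rightarrow\bp^0\ell'$ with $\nu'\bp^0=\id$ and $\nu'\bp^2=\bp^2\nu$. The $2$-cell $\ell'\nu'$ is an identity, because $\ell'\nu'\bp^0$ and $\ell'\nu'\bp^2=\bd^1\ell\nu$ are. Hence $\ell'\dashv\bp^0$ with identity counit, and we take $\ell_*=\ell\ell'$.
\end{proof}

\begin{prop}\label{existence}
The morphism $p$ has an adjoint opcomma object if and only if it has a codensity monad. If $(t,\gamma)=\ran_pp$, the adjoint opcomma object is $\id_b\uparrow t$, with $\ba=\bd^0\gamma\cdot\rho p$.
\end{prop}

\begin{proof}
For any $t$ and $\gamma:tp\Rightarrow p$, the square $\ba=\bd^0\gamma\cdot\rho p$ with vertex $c=\id_b\uparrow t$ is adjoint, by Lemma~\ref{cylinder}. The morphisms $k$ with $k\bd^1=g$ and $k\bd^0=f$ correspond bijectively to the $2$-cells $\xi=k\rho:g\Rightarrow ft$, and $k\ba=f\gamma\cdot\xi p$. So $\ba$ is an adjoint opcomma object if and only if~\eqref{kan} is bijective whenever $f$ is a right adjoint. Since $\id_b$ is a right adjoint and right adjoints preserve right Kan extensions, this happens if and only if $(t,\gamma)=\ran_pp$.

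It remains to show that any adjoint opcomma object $(g_0,f_0,\phi_0)$ is isomorphic to a square of this form. Let $(t,\rho_0,\gamma)$ be its transpose, and construct $c$ and $\ba$ from $(t,\gamma)$. There are morphisms $j$ and $k$ with
\[
(jg_0,\,jf_0,\,j\phi_0)=(\bd^1,\,\bd^0,\,\ba),\qquad(k\bd^1,\,k\bd^0,\,k\rho)=(g_0,\,f_0,\,\rho_0).
\]
Then $k\ba=f_0\gamma\cdot\rho_0p=\phi_0$, so $kj=\id$. By~\eqref{mate} for $\ell\dashv\bd^0$, we have $j\rho_0=\bd^0\theta\cdot\rho$ for some $\theta:t\Rightarrow t$. Whiskering with $k$ gives $\rho_0=f_0\theta\cdot\rho_0$, so $\theta=\id_t$ by~\eqref{mate} for $f_0$. Hence $jk\rho=\rho$, and $jk=\id_c$.
\end{proof}

\begin{defi}[Adjoint cokernel diagram]
Suppose that $p$ has an adjoint opcomma object, and form the pushout $\bp^2\bd^0=\bp^0\bd^1$. By Proposition~\ref{existence} and Lemma~\ref{cylinder}, the $p$-square $\bp^0\ba\cdot\bp^2\ba$ is adjoint, and so is $(\id_b,\id_b,\id_p)$. The equations~\eqref{cok}, with bars added, therefore determine morphisms $\bp^1$ and $\bar s$. The resulting truncated cosimplicial object $\KK_p$ is the \textit{adjoint cokernel diagram} of $p$. The pair $(p,\ba)$ is a descent datum for it.
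\end{defi}

\begin{theo}[Second Main Theorem]\label{main2}
Let $p$ be any morphism of a $2$-category with opcomma objects and pushouts.
\begin{enumerate}
\item The semantic factorization of $p$ exists if and only if $\KK_p$ exists and has a lax descent object. It is then isomorphic to the factorization induced by $(p,\ba)$.
\item If $\KK_p$ exists, the canonical morphism $\HH_p\to\KK_p$ induced by $[\ba]$ is invertible if and only if the conditions of Theorem~\ref{main1} hold.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition~\ref{existence}, we may assume that $(t,\gamma)=\ran_pp$ exists and use the notation of Lemma~\ref{cylinder}. We compare descent data with algebras by taking mates, as in~\cite[Theorem~4.7]{LN1}.

For $h:x\to b$, the formulas $\beta=\bd^0a\cdot\rho h$ and $a=\ell\beta$ give a bijection between the $2$-cells $a:th\Rightarrow h$ and the $2$-cells $\beta:\bd^1h\Rightarrow\bd^0h$. Under this bijection,
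\[
\bar s\beta=a\cdot(\bar s\rho)h,\qquad\ell_*\bp^1\beta=a\cdot(\ell_*\bp^1\rho)h,\qquad\ell_*(\bp^0\beta\cdot\bp^2\beta)=a\cdot ta.
\]
Taking $(h,a,\beta)=(p,\gamma,\ba)$ and comparing~\eqref{cok} with~\eqref{monad}, we find $\bar s\rho=\eta$ and $\ell_*\bp^1\rho=m$. As $\ell_*\dashv\bp^0\bd^0$, two parallel $2$-cells into $\bp^0\bd^0h$ are equal if they become equal after whiskering with $\ell_*$. Hence $\beta$ satisfies~\eqref{desc} if and only if $a\cdot\eta h=\id_h$ and $a\cdot mh=a\cdot ta$.

In the same way, whiskering with $\ell$ shows that $\bd^0\zeta\cdot\beta=\beta'\cdot\bd^1\zeta$ if and only if $\zeta\cdot a=a'\cdot t\zeta$. We thus have an isomorphism between descent data for $\KK_p$ and $\mt$-algebras. It is $2$-natural in $x$, lies over $\AAA(x,b)$, and takes $(p,\ba)$ to $(p,\gamma)$. This proves the first statement.

If $[\ba]$ is invertible, then $\delta^0$ has a left adjoint because $\bd^0$ does. Conversely, if $\delta^0$ has a left adjoint, then $\alpha$ is itself an adjoint opcomma object, and the two constructions coincide.
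\end{proof}

\begin{rem}[Duality]\label{dual}
Reversing $2$-cells exchanges the two legs of a $p$-square and leaves the semantic lax descent factorization unchanged. So, by Theorem~\ref{main1} in $\AAA^\co$, the morphism $d^p$ has a right adjoint if and only if $\lan_pp$ exists and is absolute. In that case $\Des(p)$ is the object of coalgebras of the density comonad. Theorem~\ref{main2} in $\AAA^\co$ covers all density comonads, using the squares in which $g$ is a left adjoint. Reversing morphisms gives the corresponding results for Kleisli objects and lax codescent objects.
\end{rem}

\subsection{Examples in the $2$-category of categories}

Let $p:E\to B$ be a functor. A \textit{$1$-chain} $(i,e,r)$ and a \textit{$2$-chain} $(i,e_1,w,e_2,r)$ from $x$ to $y$ consist of objects of $E$ and morphisms of $B$ as follows:
\[
x\xrightarrow{\,i\,}pe\xrightarrow{\,r\,}y,\qquad\qquad x\xrightarrow{\,i\,}pe_1\xrightarrow{\,w\,}pe_2\xrightarrow{\,r\,}y.
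\]
A \textit{move} along a morphism $g:e\to e'$ of $E$ exchanges the segments
\begin{equation}\label{move}
(u,\ e,\ u'\circ pg)\qquad\text{and}\qquad(pg\circ u,\ e',\ u')
\end{equation}
of a chain. Let $C_n(x,y)$ be the set of $n$-chains modulo moves, with classes written in square brackets. Sequences of moves between $1$-chains are essentially the zigzags of Isbell~\cite{Isb}.

\begin{lem}\label{chains}
The objects of $\Des(p)$ are the pairs $(x,\psi)$ with $\psi=[i,e,r]\in C_1(x,x)$ such that
\begin{equation}\label{grouplike}
ri=\id_x,\qquad[i,e,\id,e,r]=[i,e,ir,e,r].
\end{equation}
These conditions do not depend on the representative of $\psi$. A morphism from $(x,[i,e,r])$ to $(x',[i',e',r'])$ is a morphism $f:x\to x'$ with $[i,e,fr]=[i'f,e',r']$. Moreover, $p^\HH e=(pe,[\id,e,\id])$.
\end{lem}

\begin{proof}
Take two disjoint full copies $\delta^1B$ and $\delta^0B$ of $B$. Let $C_1(x,y)$ be the set of morphisms $\delta^1x\to\delta^0y$, with none in the other direction, and put $\alpha_e=[\id,e,\id]$. Then $[i,e,r]=\delta^0r\circ\alpha_e\circ\delta^1i$, and the moves express exactly the naturality of $\alpha$. So this category satisfies~\ref{O1}, and it is $B\uparrow_pB$.

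The pushout consists of three copies of $B$. The morphisms from $x$ in the first copy to $z$ in the third form the set $\int^yC_1(x,y)\times C_1(y,z)\cong C_2(x,z)$, where the composite of $[i,e,r]$ and $[i',e',r']$ is $[i,e,i'r,e',r']$. Finally, $s[i,e,r]=ri$ and $\partial^1[i,e,r]=[i,e,\id,e,r]$. Thus~\eqref{desc} becomes~\eqref{grouplike}.
\end{proof}

\begin{rem}[Small domains]
Let $E$ be small, and let $p:E\to\Set$ take a value with at least two elements. The codensity monad exists, and it has arbitrarily large algebras, since algebras are closed under products. By Lemma~\ref{chains}, the underlying set of any object of $\Des(p)$ is a retract of some $pe$. So the conditions of Theorem~\ref{main1} fail for every such functor, whereas Theorem~\ref{main2} applies to all of them.

For instance, the codensity monad of the inclusion of finite sets is the ultrafilter monad (a theorem of Kennison and Gildenhuys; see~\cite{Lei}). The lax descent category of its adjoint cokernel diagram is therefore the category of compact Hausdorff spaces.
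\end{rem}

\section{Monadicity and effective faithful morphisms}\label{sec4}

As in~\cite{LN1}, a morphism $p$ is \textit{monadic} if $p^\mt$ exists and is an equivalence, and \textit{effective faithful} if $p^\HH$ exists and is an equivalence.

\begin{coro}[Monadicity theorem]\label{monadicity}
Let $p$ be a morphism of $\AAA$.
\begin{enumerate}
\item If $\AAA$ has opcomma objects and pushouts, then $p$ is monadic if and only if $\KK_p$ exists and $(p,\ba)$ induces an equivalence from $e$ to a lax descent object of $\KK_p$.
\item If $d^p$ exists and has a left or a right adjoint, then it is effective faithful.
\end{enumerate}
\end{coro}

\begin{proof}
The first statement follows from Theorem~\ref{main2}. If $d^p$ has a left adjoint, it is isomorphic to $u^\mt$ by Theorem~\ref{main1}. This morphism is monadic and its codensity monad is absolute, so it is effective faithful by the same theorem. The other case is codual.
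\end{proof}

The rest of the paper concerns functors for which no adjoint is available.

\subsection{A Beck-type theorem without adjoints}

Let $B$ have an orthogonal factorization system $(\EE,\MM)$ which is \textit{proper}: $\EE$ consists of epimorphisms and $\MM$ of monomorphisms. Given $p:E\to B$, a morphism $g$ of $E$ is called a \textit{quotient} if $pg\in\EE$, and an \textit{embedding} if $pg\in\MM$. For specified objects $e$ and $e'$, a morphism $pe\to pe'$ is a \textit{homomorphism} if it is the image of a morphism $e\to e'$.

\begin{defi}[Lifting subquotients]
The functor $p$ \textit{lifts subquotients} if:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $p$ is faithful and conservative;
\item\label{S2} every morphism of $E$ is a quotient followed by an embedding;
\item\label{S3} every cospan of embeddings whose image admits a cone can be completed to a commutative square whose image is a pullback;
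\item\label{S4} every span of quotients whose image admits a cocone can be completed to a commutative square whose image is a pushout.
\end{enumerate}
\end{defi}

A \textit{reduction} is a move~\eqref{move} performed from left to right along a quotient, or from right to left along an embedding. Thus a reduction replaces an object of a chain by a quotient or by a subobject.

\begin{lem}\label{hom}
Assume that $p$ lifts subquotients. If $n$ is an embedding and $pn\circ f$ is a homomorphism, then so is $f$. Dually, if $q$ is a quotient and $f\circ pq$ is a homomorphism, then so is $f$. Consequently, an arrow of a chain that is a homomorphism remains one after any reduction.
\end{lem}

\begin{proof}
By~\ref{S2}, $pn\circ f=pn'\circ pq$ for an embedding $n'$ and a quotient $q$. Orthogonality gives $f'$ with $f'\circ pq=f$ and $pn\circ f'=pn'$. Since $pn$ is monic, $(f',\id)$ is a pullback of $(pn,pn')$. By~\ref{S3} there is a square $nj=n'j'$ whose image is also a pullback. Then $pj'$ is invertible, and so is $j'$ by~\ref{S1}. Hence $f=p(j\,(j')^{-1}q)$.

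A reduction changes an arrow either by composing it with a homomorphism or by one of the two cancellations just considered. This gives the last assertion.
\end{proof}

\begin{lem}[Confluence]\label{confluence}
Assume that $p$ lifts subquotients. Two chains in the same class can be brought to a common chain by sequences of reductions.
\end{lem}

\begin{proof}
By~\ref{S2}, every move is a reduction followed by the inverse of a reduction. By the usual diamond argument~\cite{New}, it suffices to show that the results of two reductions of one chain can be made equal by one further reduction each.

First suppose that both reductions act on the same segment $(u,e,u')$.
\begin{itemize}
\item[--] If they use embeddings $n$ and $n'$, then $u$ factors through $pn$ and $pn'$. By~\ref{S3} there is a square $nj=n'j'$, with vertex $k$, whose image is a pullback. The morphisms $j$ and $j'$ are embeddings, since $\MM$ is stable under pullback. Both segments reduce to $(u_0,k,u'\circ p(nj))$, where $u_0$ is the induced morphism into the pullback.
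\item[--] The case of two quotients is dual.
\item[--] If they use an embedding $n$ and a quotient $q$, write $u=pn\circ u_1$ and $u'=u'_1\circ pq$. Factor $qn=n'q'$ through an object $k$, by~\ref{S2}. Both segments reduce to $(pq'\circ u_1,k,u'_1\circ pn')$.
\end{itemize}

Now suppose that the reductions act at $e_1$ and at $e_2$ in $(i,e_1,w,e_2,r)$. The first either precomposes $w$ with an embedding or factors it as $w=w_1\circ pq$. The second either postcomposes $w$ with a quotient or factors it as $w=pn\circ w_2$. If at least one of the two operations is a composition, they commute. Otherwise, the diagonal of the square $w_1\circ pq=pn\circ w_2$ is the middle arrow of a common reduction.
\end{proof}

\begin{theo}\label{sufficient}
Every functor that lifts subquotients is effective faithful.
\end{theo}

\begin{proof}
The functor $p^\HH$ is faithful because $p$ is. Let $f:p^\HH e\to p^\HH e'$ be a morphism, so that $[\id,e,f]=[f,e',\id]$. By Lemma~\ref{confluence}, both chains reduce to some $(i,k,r)$, and $ri=f$. By Lemma~\ref{hom}, the first sequence of reductions shows that $i$ is a homomorphism from $e$ to $k$. The second shows that $r$ is a homomorphism from $k$ to $e'$. So $p^\HH$ is full.

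Let $(x,\psi)$ be an object of $\Des(p)$, with $\psi=[i_0,e,r_0]$. The chains $(i_0,e,\id,e,r_0)$ and $(i_0,e,i_0r_0,e,r_0)$ reduce to a common chain. Its middle arrow is a homomorphism, by Lemma~\ref{hom}. After factoring that arrow by~\ref{S2} and making two more reductions, we may assume that the common chain is $(i_1,k,\id,k,r_1)$.

Consider the following property of a $2$-chain $(i,e_1,w,e_2,r)$ from $x$ to $x$:
\begin{equation}\label{regular}
w=(wi)\circ(rw).
\end{equation}
It holds for $(i_0,e,i_0r_0,e,r_0)$, because $r_0i_0=\id_x$. A reduction at $e_1$ leaves $wi$ unchanged. It either precomposes $w$ and $rw$ with the same morphism, or cancels the same epimorphism from both. So it preserves~\eqref{regular}, and dually so does a reduction at $e_2$. It follows that $i_1r_1=\id_{pk}$.

The class $[i,e_1,rw]$ is invariant under moves, so $\psi=[i_1,k,r_1]$ and $r_1i_1=\id_x$. Hence $r_1$ is an isomorphism $p^\HH k\to(x,\psi)$.
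\end{proof}

For example, Theorem~\ref{sufficient} applies to the forgetful functor to $\Set$ of any class of finitary algebras closed under subalgebras and homomorphic images. No closure under products is needed. The class of cyclic groups gives an example with neither adjoint.

\begin{defi}
The factorization system is \textit{absolute} if the morphisms in $\EE$ and in $\MM$ are split, every cospan in $\MM$ admitting a cone has an absolute pullback, and every span in $\EE$ admitting a cocone has an absolute pushout.
\end{defi}

The following facts are well known; compare~\cite{Trn,Par}.

\begin{lem}\label{bases}
The (surjective, injective) factorization system is absolute on the category of vector spaces over a field, and on the category of nonempty finite sets.
\end{lem}

\begin{proof}
In both categories, surjections and injections split. Let $nj=n'j'$ be the intersection of two injections admitting a cone. There is a retraction $r$ of $n'$ with $rn=j'r_0$ for some $r_0$. For vector spaces, choose a basis adapted to both subspaces. For sets, send the complement of the image of $n'$ to a point of the intersection. If $F$ is any functor and $Fn\circ a=Fn'\circ a'$, then $Fj'\circ Fr_0\circ a=a'$. Also $Fj\circ Fr_0\circ a=a$, since $Fn$ is monic. As $Fj$ is monic, $F$ preserves the pullback.

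For vector spaces, this argument needs only the splitting of short exact sequences, so its dual applies to pushouts.

Let $q,q'$ be surjections out of a finite set $A$. Let $w:A\to P$ be the diagonal of their pushout, and let $\sigma$ be a section of $w$. We can pass from $\id_A$ to $\sigma w$ in finitely many steps, each of which changes the value at one point within a fibre of $q$ or of $q'$. So a morphism $a$ out of $FA$ that factors through both $Fq$ and $Fq'$ satisfies $a=a\circ F\sigma\circ Fw$. Since $Fq$, $Fq'$ and $Fw$ are epic, $F$ preserves the pushout.
\end{proof}

\begin{theo}[Characterization of effective faithful functors]\label{beck}
Let $B$ have an absolute factorization system. A functor $p:E\to B$ is effective faithful if and only if it lifts subquotients. Moreover, $d^p$ is effective faithful for every $p$.
\end{theo}

\begin{proof}
Lifting subquotients is invariant under precomposition with equivalences. By Theorem~\ref{sufficient}, it is therefore enough to show that $d^p$ always lifts subquotients. Condition~\ref{S1} is clear.

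Let $(x,\psi)$ be a descent datum, let $n:k\to x$ be a split monomorphism, and let $\omega:\delta^1k\to\delta^0k$ satisfy $\delta^0n\circ\omega=\psi\circ\delta^1n$. Then $(k,\omega)$ is a descent datum, because the equations~\eqref{desc} hold after composition with the monomorphisms $n$ and $\partial^0\delta^0n$. The dual statement holds for split epimorphisms.

For~\ref{S2}, factor $f:(x,\psi)\to(x',\psi')$ in $B$ as $nq$. Then
\[
\delta^0n\circ(\delta^0q\circ\psi)=(\psi'\circ\delta^1n)\circ\delta^1q.
\]
Here $\delta^1q$ is split epic and $\delta^0n$ is monic, so the square has a diagonal $\omega$. This is a descent datum for which $q$ and $n$ are morphisms.

For~\ref{S3}, form the pullback $k$ in $B$, whose projections lie in $\MM$. Since $\delta^0$ preserves it, the given descent data induce $\omega:\delta^1k\to\delta^0k$ compatible with both projections, and $\omega$ is a descent datum. Condition~\ref{S4} is dual.
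\end{proof}

\subsection{A counterexample over sets}

Let $E$ be the poset $1\to2\leftarrow3\to4\leftarrow5\to6$. Define $p=Y\sqcup W:E\to\Set$ on objects as follows, where $\NN=\{0,1,\dots\}$:
\[
\begin{array}{c|cccccc}
v&1&2&3&4&5&6\\\hline
Y_v&\NN&\NN\times\ZZ&\NN\times\ZZ\times\{0,1\}&\NN\times\ZZ&\NN&\{*\}\\
W_v&\emptyset&\ZZ&\ZZ&\ZZ&\ZZ\times\{0,1\}&\ZZ
\end{array}
\]
Write $p_{uv}$ for the image of $u\to v$. On $Y$, these functions are
\begin{gather*}
p_{12}(n)=(n,n),\qquad p_{32}(n,k,\epsilon)=(n,k+\epsilon),\qquad p_{34}(n,k,\epsilon)=(n,k),\\
p_{54}(n)=(n,0),\qquad p_{56}(n)=*.
\end{gather*}
On $W$, the functions $p_{32}$ and $p_{34}$ are identities, $p_{54}(k,\epsilon)=k$ and $p_{56}(k,\epsilon)=k+\epsilon$. The elements $o_v\in Y_v$ with all coordinates zero, together with $o_6=*$, form a compatible family.

We measure distances in the graph on $\coprod_vpv$ that joins each element to its images. There is no path from $Y$ to $W$. The coordinate in $\ZZ$ changes by at most one along an edge, so $W_6$ is unbounded. So is $Y_1$, since a path from $n\in Y_1$ to $*$ must lead from $(n,n)\in Y_2$ to $(n,0)\in Y_4$.

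\begin{lem}\label{X}
Let $\mathsf{1}$ be a singleton, and let $!$ denote any function to it. Then $X=(\mathsf{1},[o_4,4,!])$ is an object of $\Des(p)$.
\end{lem}

\begin{proof}
Consider the $2$-chains $(o_{v_1},v_1,w,v_2,!)$, which we identify with the functions $w:pv_1\to pv_2$. Composing $w$ on either side with some $p_{uv}$ is a move. In particular, all constant functions whose value is some $o_v$ are equivalent. We must show that $\id_{p4}$ is equivalent to them.

Let $w:p4\to p4$ be the identity on $W_4$ and $(n,k)\mapsto(n,0)$ on $Y_4$. Let $w':p2\to p4$ be given by the same formulas, and let $\kappa:p1\to p5$ be the identification of $Y_1$ with $Y_5$. Then
\[
\id_{p4}\sim p_{54}=wp_{54}\sim w\sim wp_{34}=w'p_{32}\sim w'\sim w'p_{12}=p_{54}\kappa\sim\kappa\sim p_{56}\kappa,
\]
and the last function is constant at $o_6$.
\end{proof}

To show that $X$ is isolated, we need an invariant. For a set $S$, an object $(v,\chi:pv\to S)$ of the comma category $p\downarrow S$ and $n\in\NN$, let $\lambda_n(v,\chi)$ be the value of $\chi$ at the following element of $Y_v$:
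\begin{itemize}
\item[--] at $n$, $(n,n)$, $(n,0)$, $n$, $*$ for $v=1,2,4,5,6$, respectively;
\item[--] for $v=3$, at $(n,n,0)$ if $\chi$ factors through $p_{32}$, and at $(n,0,0)$ otherwise.
\end{itemize}
Then \textit{$\lambda_n$ is constant on each connected component of $p\downarrow S$}. The only case that needs checking is that of a function $\chi$ on $p3$ which factors through both $p_{32}$ and $p_{34}$. In that case $\chi(n,k,0)=\chi(n,k,1)=\chi(n,k+1,0)$ for all $k$, so the two candidate values agree.

\begin{lem}\label{support}
Let $(z,\psi)\in\Des(p)$. Let $J$ be the set of objects of $E$ that occur in representatives of $\psi$, and let $(i,v,r)$ be any representative.
\begin{enumerate}[(a)]
\item If $1\notin J$, the distance from $a$ to $ir(a)$ is bounded as $a$ ranges over $W_v$.
\item If $6\notin J$, then for every $n\in\NN$ the set $i(z)$ contains an element of $Y_v$ with first coordinate $n$. Moreover, $(v,r)$ is not connected in $p\downarrow z$ to a constant function.
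\end{enumerate}
\end{lem}

\begin{proof}
Choose a sequence of $N$ moves from $(i,v,\id,v,r)$ to $(i,v,ir,v,r)$. For each chain $(i',v_1,w,v_2,r')$ in this sequence, both $(i',v_1,r'w)$ and $(wi',v_2,r')$ represent $\psi$. Hence $v_1,v_2\in J$.

(a) Every $a\in W_v$ extends to a compatible family $(a_u\in W_u)_{u\geq2}$. The element $w(a_{v_1})$ is unchanged by a move at $v_1$, and travels along at most one edge under a move at $v_2$. It starts at $a$ and ends at $ir(a)$, so the distance is at most $N$.

(b) For $u\leq5$, let $\pi_u:pu\to\NN\sqcup\{\infty\}$ be the first coordinate on $Y_u$ and the constant $\infty$ on $W_u$. These functions commute with the transition functions among $p1,\dots,p5$. So the pair $(v_1,\pi_{v_2}w)$ is unchanged by a move at $v_2$, and stays in its connected component under a move at $v_1$. Hence
\[
\lambda_n(v,\pi_vir)=\lambda_n(v,\pi_v)=n\qquad\text{for all }n\in\NN.
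\]
Thus $\pi_vi$ takes every value $n$. Also $(v,\pi_vir)$ is not connected to a constant function, and therefore neither is $(v,r)$.
\end{proof}

\begin{prop}\label{isolated}
Every object in the connected component of $X$ in $\Des(p)$ is isomorphic to $X$.
\end{prop}

\begin{proof}
Since $d^p$ is conservative, it suffices to show that $z$ is a singleton whenever $Z=(z,\psi)$ admits a morphism to or from $X$. The set $z$ is nonempty, being a retract of some $pv$. Suppose that it has at least two elements, and let $J$ be as in Lemma~\ref{support}.

Assume that there is a morphism $Z\to X$. For every representative $(i,v,r)$ of $\psi$, we then have $[i,v,!]=[o_4\circ{!},4,!]$ in $C_1(z,\mathsf{1})$. So $i(z)$ lies within bounded distance of $o_4$, and in particular $i(z)\subseteq Y_v$. As $i$ is injective and $Y_6$ is a singleton, $6\notin J$. If $1\in J$, Lemma~\ref{support}(b) gives a representative with $i(z)=Y_1$, which is unbounded. If $1\notin J$, Lemma~\ref{support}(a) shows that $i(z)$ meets $W_v$. Both cases are impossible.

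Assume that there is a morphism $X\to Z$, with value $z_0\in z$. For every representative $(i,v,r)$, the pair $(v,r)$ is then connected in $p\downarrow z$ to the constant function $p4\to z$ at $z_0$. By Lemma~\ref{support}(b), $6\in J$. A representative with $v=1$ would satisfy $r(n)=\lambda_n(1,r)=z_0$ for all $n$, although $r$ is surjective. So $1\notin J$.

Take a representative $(i,6,r)$. In $p\downarrow z$, the only neighbour of $(6,r)$ is $(5,rp_{56})$. Since $p_{56}$ is surjective, the latter has no other neighbour over $6$. Their component contains an object over $4$, so $rp_{56}$ factors through $p_{54}$. This gives $r(k)=r(k+1)$ for all $k\in W_6$. Thus $ir$ is constant on the unbounded set $W_6$, contradicting Lemma~\ref{support}(a).
\end{proof}

\begin{theo}\label{counter}
For the functor $p$ above, $d^p:\Des(p)\to\Set$ is not effective faithful.
\end{theo}

\begin{proof}
Write $d=d^p$. The functor $p^\HH$ takes chains and moves for $p$ to chains and moves for $d$. By Lemma~\ref{X}, $\psi'=[o_4,p^\HH4,!]$ is therefore a descent datum for $d$ on $\mathsf{1}$.

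If $d$ were effective faithful, we would have $\psi'=[f,Z,f^{-1}]$ for some $Z\in\Des(p)$ and some bijection $f:\mathsf{1}\to dZ$. The moves witnessing this equality connect $Z$ to $p^\HH4$ in $\Des(p)$.

The assignment $(i,(z,\psi),r)\mapsto\delta^0r\circ\psi\circ\delta^1i$, from $1$-chains for $d$ to classes of $1$-chains for $p$, is invariant under moves. Applying it to the two representatives of $\psi'$ shows that $f$ is an isomorphism $X\to Z$. Hence $X$ is connected to $p^\HH4$, whose underlying set is infinite. This contradicts Proposition~\ref{isolated}.
\end{proof}

The next proof uses the description of $\Des(p)$ by a comonad on presheaves. To our knowledge, this way of associating a category of coalgebras with an arbitrary functor goes back to Thi\'ebaud~\cite{Thi}. It also underlies Tannaka duality~\cite{Sch}.

\begin{coro}\label{nogo}
There is a pullback of a comonadic functor along a fully faithful functor that is not effective faithful. Hence effective faithful functors are not stable under pullback, and they are not characterized by any right lifting property.
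\end{coro}

\begin{proof}
Let $p:E\to B$ be as above, with $B=\Set$. Let $G=p_!p^*$ be the comonad on $[B^\op,\Set]$ given by restriction followed by left Kan extension, so that $(GF)(x)=\int^eB(x,pe)\times F(pe)$. Then $G^nB(-,y)=C_n(-,y)$ for $n=1,2$. The counit takes $[i,e,r]$ to $ri$, and the comultiplication takes it to $[i,e,\id,e,r]$.

By the Yoneda lemma, a coalgebra structure on $B(-,x)$ is an element of $C_1(x,x)$ satisfying~\eqref{grouplike}, and the coalgebra morphisms are those of Lemma~\ref{chains}. So $d^p$ is the pullback, along the Yoneda embedding, of the forgetful functor of $G$-coalgebras. The latter is effective faithful by Remark~\ref{dual}, while $d^p$ is not. Finally, any class defined by a right lifting property is stable under pullback.
\end{proof}

\begin{rem}[Sharpness]
The example also rules out three natural strengthenings of the results above.
\begin{enumerate}
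\item It takes values in nonempty sets, where the factorization system has every property required in Theorem~\ref{beck} except the absoluteness of pushouts. So that requirement cannot be dropped.
\item By~\cite{LN2}, $d^p$ creates absolute right and left Kan extensions. So this self-dual strengthening of Beck's condition does not imply effective faithfulness, even over $\Set$.
\item The category $\Des(p)$ is essentially small, so $p$ and $d^p$ both have density comonads. Their values at $\mathsf{1}$ are the colimits of $p$ and of $d^p$. The canonical function between these colimits misses the class of $X$, by Proposition~\ref{isolated}. Passing to opposite categories, we see that replacing a functor by the second factor of its semantic lax descent factorization can change its codensity monad. Thus one cannot avoid $\KK_p$ in Theorem~\ref{main2} by taking the semantic factorization of $d^p$ instead.
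\end{enumerate}
\end{rem}

\end{document}
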